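\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\thd}{\mathord{\Downarrow}}
\newcommand{\cb}{\mathrel{{\lhd}\mkern-3mu{\lhd}}}
\newcommand{\Int}{{\sf int}}
\newcommand{\cl}{{\sf cl}}
\newcommand{\dv}[1]{\mathfrak{#1}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\RI}{\mathcal{J}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oa}{\overline{\alpha}}

\newcommand{\dev}{{\sf DeV}}
\newcommand{\deve}{{\sf DeVe}}
\newcommand{\pdeve}{{\sf PDeVe}}
\newcommand{\C}{{\sf Comp}}
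\newcommand{\FC}{{\sf FComp}}
\newcommand{\creg}{{\sf CReg}}
\newcommand{\crfrm}{{\sf CRegFrm}}
\newcommand{\KHaus}{{\sf KHaus}}

\begin{document}

\title[De Vries duality for frames and axioms for maximality]{De Vries duality for completely regular frames and two axioms for maximal extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili, Morandi, and Olberding proved that compactifications are dual to de Vries extensions, and that completely regular spaces are dual to the maximal ones, where maximality is defined by comparison with other extensions. We extend both dualities from spaces to locales, and we prove that maximality is equivalent to two independent axioms on elements and round ideals, with no normality assumption. It follows that a single first-order sentence, about the lattice of open sets of a compactification $Y$ of $X$ and the filter of those containing $X$, decides whether $Y$ is the Stone-\v{C}ech compactification of $X$.
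\end{abstract}

\maketitle

\section{Introduction}

De Vries \cite{deV62} described compact Hausdorff spaces by a short list of axioms for a proximity on a complete Boolean algebra. The axioms mention neither points nor real numbers. Bezhanishvili, Morandi, and Olberding \cite{BMO18a} carried this description over to compactifications. They encoded a compactification $e:X\to Y$ by the de Vries extension $e^{-1}:\RO(Y)\to\wp(X)$, and proved that the category $\C$ of compactifications is dually equivalent to the category $\deve$ of de Vries extensions. They deduced that the category $\creg$ of completely regular spaces is dual to the category of \emph{maximal} de Vries extensions.

Two features of de Vries' theorem are lost in this passage. The points of $X$ are built into a de Vries extension, as the atoms of its codomain. More seriously, maximality is not an axiom on the extension at hand. It requires every compatible extension to factor through the given one, and so it restates the universal property of $\beta X$. In \cite[Sec.~3]{BMO18b} the same authors found an axiom on elements, round filters, and round ideals that singles out the maximal extensions of \emph{normal} spaces. It rests on the fact that, for normal $X$, the compactification $\beta X$ is the one in which disjoint closed subsets of $X$ have disjoint closures. For general $X$ one must replace ``disjoint'' by ``completely separated,'' and this brings in a real-valued function or, equivalently, a densely ordered chain of open sets.

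The purpose of this article is to recover both features. We first drop atomicity. In Theorem~\ref{thm: equivalence} we show that the resulting category $\pdeve$ of pointfree de Vries extensions is dual to the category of compactifications of arbitrary completely regular locales, and in Theorem~\ref{thm: atomic} that $\deve$ is its full subcategory of atomic objects. We then introduce two axioms, (S1) and (S2), each involving only finitely many elements and round ideals. Our main result, Theorem~\ref{thm: main}, is that an extension satisfies these axioms iff it corresponds to a Stone-\v{C}ech compactification. This gives axiomatic dualities for all completely regular spaces and locales (Theorem~\ref{thm: creg}). It also shows that being the Stone-\v{C}ech compactification is a first-order property of the lattice of open sets of $Y$, once the open sets containing $X$ are marked (Corollary~\ref{cor: first order}).

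The difficulty is to encode a continuous function $f:X\to[0,1]$ that does not extend to $Y$ by finitely many open sets. We choose a densely ordered family of disjoint intervals in $[0,1]$, call their preimages bands, and color the bands with two colors, each occurring densely. We keep only two open sets, one for each color. These have forgotten the order of the bands, and even the partition into bands, since $X$ may be totally disconnected. Nevertheless, consider the pairs of sets that can be separated by a boundary lying in finitely many bands of the first color, and also by one lying in finitely many bands of the second. A Boolean identity shows that this relation interpolates (Lemma~\ref{lem: interpolation}), and axiom (S2) requires such a relation to be contained in the given proximity. It remains to express ``finitely many bands'' without referring to the bands. If $X$ is pseudocompact, finiteness comes for free. In general we derive it from (S1), a local form of the axiom for normal spaces (Lemma~\ref{lem: finite}).

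The duality of \cite{BMO18a} has been developed in several other directions. Dimov, Ivanova-Dimova, and Tholen \cite{DIT19} derived it from a general categorical construction and gave further categories dual to $\creg$, whose objects are again selected by a universal property. Bezhanishvili and Harding \cite{BH23} generalized it to stable compactifications of $T_0$-spaces. Both works are spatial, and we do not treat the non-Hausdorff setting here. Melzer, Rathilal, and Raviprakash \cite{MRR26} studied compactifications of McKinsey-Tarski algebras and showed that only spatial ones have $T_1$-compactifications. A related obstruction dictates our choice of morphisms (Example~\ref{ex: no sigma}).

Our pointfree duality is assembled from known ingredients: Banaschewski's theory of compactifications of frames \cite{Ban90}, the equivalence of de Vries algebras with compact regular frames \cite{Bez12}, and the Funayama envelope \cite{Fun59,BRSW25}. The new arguments are those concerning (S1) and (S2). Defining a proximity by open sets with small boundaries goes back to Freudenthal. Sklyarenko's perfect compactifications (see \cite{Bab11} for frames) are defined by a first-order condition that $\beta X$ satisfies but that does not characterize it. For first-order properties of lattices of open or closed sets in general, see \cite{HJRT77,Bnk84}. We know of no earlier first-order characterization of $\beta X$ valid for all completely regular $X$.

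Section~2 collects the background on de Vries algebras and frames. Pointfree de Vries extensions are introduced in Section~3, and their duality is proved in Section~4. Section~5 contains the two axioms and the lemmas about bands. In Section~6 we prove the main theorem and draw its consequences, and in Section~7 we show that neither axiom can be omitted.

\section{De Vries duality and round ideals}

We assume the axiom of choice, and completely regular spaces are Hausdorff. We often regard a space as a subspace of its compactification.

\begin{definition}
A \emph{de Vries algebra} $\dv A=(A,\prec)$ is a complete Boolean algebra with a relation $\prec$ such that:
\begin{enumerate}
\item[(DV1)] $1\prec 1$;
\item[(DV2)] if $a\prec b$, then $a\le b$;
\item[(DV3)] if $a\le b\prec c\le d$, then $a\prec d$;
\item[(DV4)] if $a\prec b$ and $a\prec c$, then $a\prec b\wedge c$;
\item[(DV5)] if $a\prec b$, then $\neg b\prec\neg a$;
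\item[(DV6)] if $a\prec b$, then $a\prec c\prec b$ for some $c$;
\item[(DV7)] $b=\bigvee\thd b$, where $\thd b=\{a\mid a\prec b\}$.
\end{enumerate}
A \emph{de Vries morphism} is a map $\rho$ between de Vries algebras such that:
\begin{enumerate}
\item[(M1)] $\rho(0)=0$;
\item[(M2)] $\rho(a\wedge b)=\rho(a)\wedge\rho(b)$;
\item[(M3)] if $a\prec b$, then $\neg\rho(\neg a)\prec\rho(b)$;
\item[(M4)] $\rho(b)=\bigvee\rho[\thd b]$.
\end{enumerate}
\end{definition}

These form a category $\dev$ under the composition $(\rho_2\star\rho_1)(b)=\bigvee\rho_2\rho_1[\thd b]$. De Vries duality \cite{deV62} is the dual equivalence $\KHaus\to\dev$ that sends a compact Hausdorff space $Y$ to its algebra $\RO(Y)$ of regular open sets, with $U\prec V$ iff $\cl(U)\subseteq V$, and a continuous map $g$ to $g^*(U)=\Int(\cl(g^{-1}(U)))$.

For every complete Boolean algebra $B$, the pair $\dv B=(B,\le)$ is a de Vries algebra, and the letter $\dv B$ will always denote one of this form. A \emph{de Vries extension} is a 1-1 de Vries morphism $\alpha:\dv A\to\dv B$ such that $B$ is atomic and each element of $B$ is a join of meets from $\alpha[A]$. A morphism $\alpha\to\alpha'$ in $\deve$ is a pair $(\rho,\sigma)$ consisting of a de Vries morphism $\rho:\dv A\to\dv A'$ and a complete Boolean homomorphism $\sigma:B\to B'$ with $\sigma\circ\alpha=\alpha'\star\rho$. The extension $\alpha$ is \emph{maximal} if every de Vries extension into $\dv B$ with the same image as $\alpha$ has the form $\alpha\star\delta$ for a de Vries morphism $\delta$.

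\begin{theorem}[{\cite[Thms.~5.9, 6.4, 6.9]{BMO18a}}]\label{thm: BMO}
Sending a compactification $e:X\to Y$ to $e^{-1}:\RO(Y)\to\wp(X)$, and a commuting pair $(f,g)$ of continuous maps to $(g^*,f^{-1})$, is a dual equivalence between $\C$ and $\deve$. The extension $e^{-1}$ is maximal iff $e$ is equivalent to the Stone-\v{C}ech compactification of $X$, and $\creg$ is dually equivalent to the full subcategory of maximal extensions.
\end{theorem}

For frames we refer to \cite{Joh82}. The frame of open sets of $X$ is $\Op(X)$, and $u^*$ is the pseudocomplement of $u$. We write $u\sqsubset v$ if $u^*\vee v=1$. We say that $u$ is \emph{completely below} $v$ if there are $v_t$ $(t\in\Q)$ between $u$ and $v$ with $v_t\sqsubset v_{t'}$ for $t<t'$.

An ideal $I$ of a de Vries algebra $\dv A$ is \emph{round} if each $a\in I$ satisfies $a\prec b$ for some $b\in I$. Round filters are defined dually, and they are the sets $\neg I=\{\neg a\mid a\in I\}$ with $I$ a round ideal. The round ideals form a frame $\RI(\dv A)$, in which finite meets are intersections, directed joins are unions, and $I\vee J=\{a\vee b\mid a\in I,\ b\in J\}$. For $\dv A=\RO(Y)$, the map $I\mapsto\bigcup I$ is an isomorphism onto $\Op(Y)$.

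\begin{theorem}[\cite{Bez12}]\label{thm: KRFrm}
With $\RI(\rho)(I)={\downarrow}\rho[I]$, the functor $\RI$ is an equivalence from $\dev$ to the category of compact regular frames and frame homomorphisms.
\end{theorem}

A round ideal meets $I$ only in $0$ iff it is contained in $\thd\neg\bigvee I$. From this and (DV5) we get
\begin{equation}\label{eq: star}
I^*=\thd\neg\textstyle\bigvee I,\qquad\text{and}\qquad I\sqsubset J\ \text{ iff }\ \textstyle\bigvee I\in J.
\end{equation}

A \emph{compactification} of a frame $L$ is an onto frame homomorphism $h:K\to L$ such that $K$ is compact regular and $h$ is \emph{dense}, meaning that $h(x)=0$ only for $x=0$. The frames having a compactification are the completely regular ones, and we write $\crfrm$ for their category. Two compactifications of $L$ are \emph{equivalent} if they differ by an isomorphism of their domains. Each $L\in\crfrm$ has a \emph{Stone-\v{C}ech compactification}, unique up to equivalence, through which every frame homomorphism from a compact regular frame to $L$ factors uniquely \cite{BM80}.

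\begin{theorem}[\cite{Ban90}]\label{thm: Ban}
For a compactification $h:K\to L$ with right adjoint $r$, write $u\Subset_h v$ if $r(u)\sqsubset r(v)$. Then $\Subset_h$ determines $h$ up to equivalence, and $h$ is a Stone-\v{C}ech compactification iff $\Subset_h$ is the completely below relation of $L$.
\end{theorem}

Finally, the \emph{Funayama envelope} of a frame $L$ is the MacNeille completion of its Boolean envelope. It is a complete Boolean algebra that contains $L$ as a subframe, and each of its elements is a join of elements $u\wedge\neg v$ with $u,v\in L$ (see \cite{Fun59,BRSW25}).

\section{Pointfree de Vries extensions}

Throughout this section $\alpha:\dv A\to\dv B$ is a 1-1 de Vries morphism. Although $B$ need not have atoms, we can speak of closures and boundaries.

\begin{notation}
For $a,b\in A$ and $I\in\RI(\dv A)$, put
\[
\oa(a)=\neg\alpha(\neg a),\qquad \partial a=\oa(a)\wedge\oa(\neg a),\qquad h_\alpha(I)=\bigvee\alpha[I],
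\]
and write $a\lhd b$ if $\oa(a)\le\alpha(b)$. Let $L_\alpha$ be the image of $h_\alpha$.
\end{notation}

If $\alpha$ comes from a compactification $X\subseteq Y$, then $\oa(U)$ and $\partial U$ are the closure and the boundary of $U\cap X$ in $X$, and $h_\alpha$ is the restriction map $\Op(Y)\to\Op(X)$. Thus $\lhd$ is computed in $X$, while $\prec$ is computed in $Y$.

\begin{lemma}\label{lem: basic}
Let $a,b,c,d,w\in A$.
\begin{enumerate}
\item $\alpha$ is an order embedding, $\oa$ preserves finite joins, and $\oa(a)=\alpha(a)\vee\partial a$.
\item $a\prec b$ implies $a\lhd b$, and $a\lhd b$ implies $a\le b$ and $\neg b\lhd\neg a$. If $a\le b\lhd c\le d$, then $a\lhd d$.
\item $\partial\neg a=\partial a$, and $\partial(a\vee b)$ and $\partial(a\wedge b)$ lie below $\partial a\vee\partial b$.
\item If $a\wedge w=b\wedge w$, then $\partial a\wedge\alpha(w)=\partial b\wedge\alpha(w)$.
\item $\oa(a)\wedge\alpha(w)\le\oa(a\wedge w)$.
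\end{enumerate}
\end{lemma}

\begin{proof}
The map $\alpha$ is 1-1 and preserves $0$ and finite meets. In particular, $\alpha(a)\wedge\alpha(\neg a)=0$, so $\alpha(a)\le\oa(a)$. Since $\partial a=\oa(a)\wedge\neg\alpha(a)$, this gives (1). Then (2) follows from (M3) and the fact that $a\lhd b$ says $\alpha(\neg a)\vee\alpha(b)=1$. For (3), the first equality is clear, and
\[
\partial(a\vee b)=(\oa(a)\vee\oa(b))\wedge\neg\alpha(a\vee b)\le\partial a\vee\partial b.
\]
The case of meets follows by taking complements.

If $a\wedge w=b\wedge w$, then also $\neg a\wedge w=\neg b\wedge w$. By (M2), the elements $\alpha(a),\alpha(b)$ have the same meet with $\alpha(w)$, and so do $\alpha(\neg a),\alpha(\neg b)$. Hence so do $\oa(a),\oa(b)$, and so do $\partial a,\partial b$. This proves (4), and (5) follows by taking $b=a\wedge w$.
\end{proof}

\begin{lemma}\label{lem: h}
The set $L_\alpha$ is a subframe of $B$, and $h_\alpha:\RI(\dv A)\to L_\alpha$ is a compactification. Moreover, for $a\in A$ and $I\in\RI(\dv A)$,
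\[
h_\alpha(\thd a)=\alpha(a),\qquad h_\alpha(I)=\bigvee\oa[I],\qquad \neg h_\alpha(I)=\bigwedge\alpha[\neg I].
\]
\end{lemma}

\begin{proof}
The first formula is (M4). The second holds because $I$ is round and $\alpha(a)\le\oa(a)\le\alpha(b)$ when $a\prec b$. The third is the complement of the second. The map $h_\alpha:\RI(\dv A)\to B$ clearly preserves the bounds and directed joins. It preserves binary joins by the second formula, as $\oa$ does. It preserves binary meets by (M2), because $I\cap J=\{a\wedge b\mid a\in I,\ b\in J\}$. Thus it is a frame homomorphism, and it is dense since $\alpha$ is 1-1.
\end{proof}

The third formula says that the meets of images of round filters play the role of closed sets. We use them to state density.

\begin{definition}\label{def: pointfree}
A \emph{pointfree de Vries extension} is a 1-1 de Vries morphism $\alpha:\dv A\to\dv B$ such that each element of $B$ is a join of elements $\bigwedge\alpha[F]$, with $F$ a round filter of $\dv A$. We call $\alpha$ \emph{atomic} if $B$ is atomic.
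\end{definition}

\begin{remark}\label{rem: density}
\begin{enumerate}
\item[]
\item The atomic pointfree de Vries extensions are exactly the de Vries extensions. Indeed, let $\alpha$ be a de Vries extension and $x$ an atom. Then $F=\{a\mid x\le\alpha(a)\}$ is a round filter by (M2) and (M4), and $x=\bigwedge\alpha[F]$ because $x$ is a meet from $\alpha[A]$. The other inclusion is clear.
\item By Lemma~\ref{lem: h}, Definition~\ref{def: pointfree} asks that the complements of the members of $L_\alpha$ be join-dense in $B$. In that case the Boolean subalgebra generated by $L_\alpha$ is dense in $B$, so $B$ is the Funayama envelope of $L_\alpha$. In particular, $B$ is determined by $h_\alpha$.
\end{enumerate}
\end{remark}

\begin{definition}
Let $\pdeve$ be the category whose objects are pointfree de Vries extensions, and whose morphisms from $\alpha:\dv A\to\dv B$ to $\alpha':\dv A'\to\dv B'$ are the de Vries morphisms $\rho:\dv A\to\dv A'$ such that, for every round ideal $I$ of $\dv A$,
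\begin{equation}\label{eq: cover}
\bigvee\alpha[I]=1\quad\text{implies}\quad\bigvee\alpha'\rho[I]=1.
\end{equation}
Composition is $\star$.
\end{definition}

Since $\bigvee\alpha'\rho[I]=h_{\alpha'}(\RI(\rho)(I))$ and $\RI$ is a functor, identities satisfy \eqref{eq: cover} and composition preserves it.

\section{Equivalence of $\FC$ and $\pdeve$}

Let $\FC$ be the category of compactifications of frames. A morphism from $h$ to $h'$ is a pair $(k,l)$ of frame homomorphisms with $l\circ h=h'\circ k$.
\[
\xymatrix@C5pc{
K \ar[r]^{h} \ar[d]_{k} & L \ar[d]^{l} \\
K' \ar[r]_{h'} & L'
}
\]
The opposite of $\FC$ is the category of compactifications of locales.

\begin{lemma}\label{lem: lift}
Let $\alpha,\alpha'$ be pointfree de Vries extensions. A de Vries morphism $\rho:\dv A\to\dv A'$ satisfies \eqref{eq: cover} iff there is a frame homomorphism $l_\rho:L_\alpha\to L_{\alpha'}$ with $l_\rho\circ h_\alpha=h_{\alpha'}\circ\RI(\rho)$. There is at most one such $l_\rho$.
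\end{lemma}

\begin{proof}
Put $h=h_\alpha$ and $g=h_{\alpha'}\circ\RI(\rho)$. Condition \eqref{eq: cover} says that $h(I)=1$ implies $g(I)=1$, so it is necessary. Assume that it holds. As $h$ is onto, it suffices to show that $h(I)\le h(J)$ implies $g(I)\le g(J)$. Let $a\in I$. Then $\oa(a)\le h(I)\le h(J)$, so $h(\thd\neg a\vee J)=1$. Therefore, $g(\thd\neg a)\vee g(J)=1$. Since $g(\thd a)\wedge g(\thd\neg a)=0$, we obtain $g(\thd a)\le g(J)$. Now $I=\bigvee_{a\in I}\thd a$ gives $g(I)\le g(J)$. Uniqueness holds because $h$ is onto.
\end{proof}

We therefore have a functor ${\sf F}:\pdeve\to\FC$ with ${\sf F}(\alpha)=h_\alpha$ and ${\sf F}(\rho)=(\RI(\rho),l_\rho)$.

\begin{theorem}\label{thm: equivalence}
The functor $\sf F$ is an equivalence. Thus $\pdeve$ is dually equivalent to the category of compactifications of locales.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: KRFrm} and Lemma~\ref{lem: lift}, $\sf F$ is full and faithful. Let $h:K\to L$ be a compactification. By Theorem~\ref{thm: KRFrm}, we may assume that $K=\RI(\dv A)$. Let $B$ be the Funayama envelope of $L$, and define $\alpha:A\to B$ by $\alpha(a)=h(\thd a)$.

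Axioms (M1) and (M2) hold since $\thd 0=\{0\}$ and $\thd(a\wedge b)=\thd a\cap\thd b$. If $a\prec b$, then $\thd\neg a\vee\thd b=A$ by \eqref{eq: star}, so $\alpha(\neg a)\vee\alpha(b)=1$, which is (M3). For each round ideal $I$ we have $I=\bigvee_{a\in I}\thd a$, and hence $h(I)=\bigvee\alpha[I]$. The case $I=\thd b$ is (M4). If $a\not\le b$, then $\alpha(a\wedge\neg b)\ne0$ by (DV7) and the density of $h$. This element is below $\alpha(a)$ and disjoint from $\alpha(b)$, so $\alpha(a)\not\le\alpha(b)$. Thus $\alpha$ is a 1-1 de Vries morphism with $h_\alpha=h$ and $L_\alpha=L$.

Each element of $B$ is a join of elements $h(I)\wedge\neg v$ with $v\in L$. By Lemma~\ref{lem: h},
\[
h(I)\wedge\neg v=\bigvee_{a\in I}(\oa(a)\wedge\neg v)=\bigvee_{a\in I}\neg(\alpha(\neg a)\vee v).
\]
By Remark~\ref{rem: density}(2), $\alpha$ is a pointfree de Vries extension. So $\sf F$ is essentially surjective.
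\end{proof}

We next check that nothing has changed in the atomic case.

\begin{theorem}\label{thm: atomic}
The assignment $(\rho,\sigma)\mapsto\rho$ identifies $\deve$ with the full subcategory of atomic objects of $\pdeve$.
\end{theorem}

\begin{proof}
The objects agree by Remark~\ref{rem: density}(1). If $(\rho,\sigma):\alpha\to\alpha'$ is a morphism in $\deve$ and $\bigvee\alpha[I]=1$, then
\[
1=\bigvee\sigma\alpha[I]=\bigvee(\alpha'\star\rho)[I]\le\bigvee\alpha'\rho[I].
\]
So we have a functor $\deve\to\pdeve$. It is faithful, because $\rho$ determines $\sigma$ on $\alpha[A]$, and hence on joins of meets from $\alpha[A]$.

To see that it is full, by Theorem~\ref{thm: BMO} we may assume that $\alpha$ and $\alpha'$ come from compactifications $X\subseteq Y$ and $X'\subseteq Y'$. Let $\rho$ satisfy \eqref{eq: cover}, and write $\rho=g^*$ with $g:Y'\to Y$ continuous. Suppose $x\in X'$ and $g(x)\notin X$. The round ideal $I=\{U\in\RO(Y)\mid g(x)\notin\cl(U)\}$ covers $X$. But $x\notin g^*(U)$ for $U\in I$, since $g^*(U)\subseteq g^{-1}(\cl(U))$. This contradicts \eqref{eq: cover}. So $g$ restricts to $f:X'\to X$, and $(\rho,f^{-1})$ is a morphism in $\deve$.
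\end{proof}

Since $\sf F$ takes $\RO(Y)\to\wp(X)$ to $\Op(Y)\to\Op(X)$, up to natural isomorphism, Theorem~\ref{thm: equivalence} extends the duality between $\C$ and $\deve$. Outside the atomic case, the component $\sigma$ has to be given up.

\begin{example}\label{ex: no sigma}
Let $Y=[0,1]$. Let $\alpha:\RO(Y)\to\wp(Y)$ be the inclusion, and let $\alpha':(\RO(Y),\prec)\to(\RO(Y),\subseteq)$ be the identity map. Then $\alpha'$ is a pointfree de Vries extension, since each $a$ is the meet of the round filter $\{b\mid a\prec b\}$. The identity of $\RO(Y)$ is a morphism $\alpha\to\alpha'$, because the only round ideal covering $Y$ is $\RO(Y)$. A complete Boolean homomorphism $\sigma$ with $\sigma\circ\alpha=\alpha'$ would send each $\{y\}$ to the meet in $\RO(Y)$ of the regular open neighborhoods of $y$, which is $0$. It would then send $Y$ to $0$, so it does not exist.
\end{example}

\begin{remark}
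It is asked in \cite[Sec.~3.1]{MRR26} whether every frame homomorphism $g:K\to L$, and in particular every compactification, is realized by a morphism, respectively a compactification, of suitably chosen McKinsey-Tarski algebras. These are complete Boolean algebras with a distinguished subframe, subject to no density condition. The answer is yes. Let $B_K$ and $B_L$ be the Funayama envelopes, and distinguish in $B_K\times B_L$ the subframe $\{(x,g(x))\mid x\in K\}\cong K$. The projection to $B_L$ is an onto complete Boolean homomorphism that restricts to $g$. If $g$ is a compactification, then the projection is a compactification in the sense of \cite{MRR26}.
\end{remark}

\section{Two axioms for de Vries extensions}\label{sec: axioms}

Fix a pointfree de Vries extension $\alpha:\dv A\to\dv B$, and write $h=h_\alpha$. We call a relation $R$ on $A$ \emph{interpolating} if $a\mathrel{R}b$ implies $a\mathrel{R}m\mathrel{R}b$ for some $m$.

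\begin{definition}
Let $I$ and $J$ be round ideals of $\dv A$, and let $S,S_0,S_1\subseteq A$.
\begin{enumerate}
\item Write $a\prec_I b$ if $a\wedge e\prec b$ for all $e\in I$. We call $I$ \emph{normal} if $\prec_I$ is interpolating.
\item We call $s\in A$ \emph{$J$-small} if $\thd s\subseteq J$ and $\oa(s)\le h(J)$. Let $S(J)$ be the set of $J$-small elements.
\item We call $c\in A$ an \emph{$S$-cut} if $\partial c\le\alpha(s)$ for some $s\in S$.
\item Write $a\lhd_{S_0,S_1}b$ if the interval $\{x\mid a\le x\le b\}$ contains an $S_0$-cut and an $S_1$-cut.
\end{enumerate}
\end{definition}

\begin{definition}
We consider the following axioms on $\alpha$.
\begin{enumerate}
\item[(S1)] If $I$ is a normal round ideal, $a\le b$, $a\prec_I b$, and $\oa(b)\le\bigvee\alpha[I]$, then $a\prec b$.
\item[(S2)] If $J_0,J_1$ are round ideals with $J_0\cap J_1=\{0\}$ and the relation $\lhd_{S(J_0),S(J_1)}$ is interpolating, then $a\lhd_{S(J_0),S(J_1)}b$ implies $a\prec b$.
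\end{enumerate}
\end{definition}

\begin{remark}\label{rem: meaning}
Suppose $\alpha$ comes from $X\subseteq Y$, and let $U=\bigcup I$. Then $a\prec_I b$ iff $\cl_Y(a)\cap U\subseteq b$. So $I$ is normal iff disjoint regular closed subsets of $U$ have disjoint neighborhoods in $U$. A regular open set $s$ is $J$-small iff $\bigcup J$ contains both $s$ and $\cl_Y(s)\cap X$. It need not contain $\cl_Y(s)$.
\end{remark}

We compare the axioms with the algebraic form of complete separation.

\begin{definition}
Write $a\cb b$ if there are $u_t\in A$ $(t\in\Q)$ between $a$ and $b$ with $u_t\lhd u_{t'}$ whenever $t<t'$.
\end{definition}

Any interpolating relation contained in $\lhd$ is contained in $\cb$. Indeed, $\lhd$ is transitive, so repeated interpolation gives a chain indexed by the dyadic rationals in $(0,1)$, and these are order-isomorphic to $\Q$. In particular, $a\prec b$ implies $a\cb b$.

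\begin{lemma}\label{lem: sound}
\begin{enumerate}
\item[]
\item If $I,a,b$ satisfy the hypotheses of \emph{(S1)}, then $a\cb b$.
\item If $s_0\wedge s_1=0$ for all $s_0\in S_0$ and $s_1\in S_1$, then $\lhd_{S_0,S_1}$ is contained in $\lhd$.
\item If $\cb$ equals $\prec$, then $\alpha$ satisfies \emph{(S1)} and \emph{(S2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Write $x\mathrel{R}y$ if $x\le y\le b$ and $x\prec_I y$. Then $a\mathrel{R}b$, so it suffices to show that $R$ is interpolating and contained in $\lhd$. Let $x\mathrel{R}y$. For $e\in I$, Lemma~\ref{lem: basic} gives $\oa(x)\wedge\alpha(e)\le\oa(x\wedge e)\le\alpha(y)$. Since $\oa(x)\le\oa(b)\le h(I)$, joining over $e$ yields $x\lhd y$.

Next choose $m$ with $x\prec_I m\prec_I y$, and put $m'=x\vee(m\wedge y)$. Then $x\le m'\le y$. For $e\in I$ we have $x\wedge e\prec m\wedge y\le m'$ and $m'\wedge e\le(x\wedge e)\vee(m\wedge e)\prec y$. Thus $x\mathrel{R}m'\mathrel{R}y$.

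(2). Let $c$ be an $S_0$-cut and $d$ an $S_1$-cut, both between $x$ and $y$. Then $\partial c\wedge\partial d=0$, so
\[
\oa(x)\le(\alpha(c)\vee\partial c)\wedge(\alpha(d)\vee\partial d)\le\alpha(c)\vee\alpha(d)\le\alpha(y).
\]

(3). Axiom (S1) follows from (1). If $J_0\cap J_1=\{0\}$ and $s_i\in S(J_i)$, then $\alpha(s_0\wedge s_1)\le h(J_0)\wedge h(J_1)=0$. So (2) applies, and $\lhd_{S(J_0),S(J_1)}$ is contained in $\cb$ whenever it is interpolating. This gives (S2).
\end{proof}

The rest of this section prepares the converse of (3).

\begin{notation}\label{not: bands}
Fix $a\cb b$. The lexicographically ordered set $\Q\times\{-2,-1,0,1,2\}$ is countable, so it embeds in $\Q$. Hence there are elements $u_{q,i}$ between $a$ and $b$ with $u_{p,i}\lhd u_{q,j}$ whenever $(p,i)<(q,j)$. For $q\in\Q$, put
\[
c_q=u_{q,0},\qquad s_q=u_{q,1}\wedge\neg u_{q,-1},\qquad w_q=u_{q,2}\wedge\neg u_{q,-2}.
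\]
We call the $w_q$ \emph{bands}. For finite $F\subseteq\Q$, let $s_F=\bigvee_{q\in F}s_q$ and $w_F=\bigvee_{q\in F}w_q$. Fix also a partition of $\Q$ into dense sets $Q_0$ and $Q_1$.
\end{notation}

If $p<q$, then $c_p\le u_{p,2}\le u_{q,-2}\le c_q$, and so
\begin{equation}\label{eq: order}
c_p\le c_q,\qquad w_p\le c_q,\qquad w_q\le\neg c_p,\qquad w_p\wedge w_q=0.
\end{equation}
By Lemma~\ref{lem: basic}(2), we have $c_q\lhd u_{q,1}$ and $\neg c_q\lhd\neg u_{q,-1}$, as well as $s_q\lhd u_{q,2}$ and $s_q\lhd\neg u_{q,-2}$. Therefore,
\begin{equation}\label{eq: nested}
\partial c_q\le\alpha(s_q)\qquad\text{and}\qquad\oa(s_q)\le\alpha(w_q).
\end{equation}

\begin{definition}
For $i=0,1$, we call $S\subseteq A$ \emph{adapted to $Q_i$} if $s_F\in S$ for every finite $F\subseteq Q_i$, and each member of $S$ lies below $w_F$ for some finite $F\subseteq Q_i$.
\end{definition}

A cut for an adapted set may be far from any Boolean combination of the $c_q$, since its boundary may use arbitrary pieces of the bands. The next lemma shows that this does no harm.

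\begin{lemma}\label{lem: interpolation}
If $S_i$ is adapted to $Q_i$ for $i=0,1$, then $a\lhd_{S_0,S_1}b$, and $\lhd_{S_0,S_1}$ is interpolating.
\end{lemma}

\begin{proof}
By \eqref{eq: nested}, $c_q$ is an $S_i$-cut for $q\in Q_i$. Since $a\le c_q\le b$, we have $a\lhd_{S_0,S_1}b$.

Suppose $x\lhd_{S_0,S_1}y$, and let $c$ be an $S_0$-cut and $d$ an $S_1$-cut between $x$ and $y$. There are finite $F\subseteq Q_0$ and $G\subseteq Q_1$ with
\[
\partial c\le\alpha(w_F)\qquad\text{and}\qquad\partial d\le\alpha(w_G).
\]
For each $q\in F$, choose rationals
\[
l_3(q)<l_2(q)<l_1(q)<q<r_1(q)<r_2(q)<r_3(q)
\]
such that $[l_3(q),r_3(q)]$ misses $G$, the points $l_2(q),r_2(q)$ lie in $Q_1$, and the other four lie in $Q_0$. For $k=1,2,3$, put
\[
g_k=\bigvee_{q\in F}\bigl(c_{r_k(q)}\wedge\neg c_{l_k(q)}\bigr).
\]
By \eqref{eq: order},
\begin{equation}\label{eq: g}
w_F\le g_1\le g_2\le g_3\le\neg w_G.
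\end{equation}
Now define
\[
t_k=(c\wedge d)\vee(d\wedge g_k)\vee(c\wedge\neg g_{4-k})\qquad(k=1,2,3).
\]
Then $x\le c\wedge d\le t_1\le t_2\le t_3\le c\vee d\le y$. By \eqref{eq: g},
\[
t_k\wedge w_F=d\wedge w_F\qquad\text{and}\qquad t_k\wedge w_G=c\wedge w_G.
\]
The first equation and Lemma~\ref{lem: basic}(4) give
\[
\partial t_k\wedge\partial c\le\partial t_k\wedge\alpha(w_F)=\partial d\wedge\alpha(w_F)\le\alpha(w_G\wedge w_F)=0.
\]
In the same way, the second gives $\partial t_k\wedge\partial d=0$. On the other hand, Lemma~\ref{lem: basic}(3) yields $\partial t_k\le\partial c\vee\partial d\vee\partial g_k\vee\partial g_{4-k}$. Let $E_k$ be the finite set of all $l_j(q)$ and $r_j(q)$ with $q\in F$ and $j\in\{k,4-k\}$. Using Lemma~\ref{lem: basic}(3) again and \eqref{eq: nested}, we conclude that
\[
\partial t_k\le\partial g_k\vee\partial g_{4-k}\le\bigvee_{p\in E_k}\partial c_p\le\alpha(s_{E_k}).
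\]
We have $E_1=E_3\subseteq Q_0$ and $E_2\subseteq Q_1$. So $t_1$ and $t_3$ are $S_0$-cuts, and $t_2$ is an $S_1$-cut. Thus $x\lhd_{S_0,S_1}t_2\lhd_{S_0,S_1}y$.
\end{proof}

To apply (S2) we need adapted sets of the form $S(J)$. These are supplied by (S1), together with an algebraic form of the normality of $\sigma$-compact open sets.

\begin{lemma}\label{lem: countable}
If $e_0\prec e_1\prec e_2\prec\cdots$ in $\dv A$, then $I=\bigcup_n{\downarrow}e_n$ is a normal round ideal.
\end{lemma}

\begin{proof}
Clearly $I$ is a round ideal. By adding two terms, we may assume that $e_0=e_1=0$. Let $x\prec_I y$. For $n\ge1$, put $x_n=x\wedge e_{n+1}\wedge\neg e_n$. Then $x_n\prec y$ and $x_n\le\neg e_n\prec\neg e_{n-1}$, so there is $m_n$ with $x_n\prec m_n\prec y\wedge\neg e_{n-1}$. Let $m=\bigvee_n m_n$. For each $k$, we have $x\wedge e_k=\bigvee_{1\le n<k}x_n\prec m$. Also $m_n\wedge e_k=0$ for $n>k$, so $m\wedge e_k\le\bigvee_{1\le n\le k}m_n\prec y$. Thus $x\prec_I m\prec_I y$.
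\end{proof}

\begin{lemma}\label{lem: finite}
For $i=0,1$, let $J_i=\bigcup\{\thd w_F\mid F\subseteq Q_i\text{ finite}\}$. Then $J_0$ and $J_1$ are round ideals with $J_0\cap J_1=\{0\}$. If $\alpha$ satisfies \emph{(S1)}, then $S(J_i)$ is adapted to $Q_i$.
\end{lemma}

\begin{proof}
Each $J_i$ is a directed union of round ideals, and $J_0\cap J_1=\{0\}$ because the bands are pairwise disjoint. Let $F\subseteq Q_i$ be finite. Then $\thd s_F\subseteq\thd w_F\subseteq J_i$, and by \eqref{eq: nested},
\[
\oa(s_F)=\bigvee_{q\in F}\oa(s_q)\le\alpha(w_F)=h(\thd w_F)\le h(J_i).
\]
So $s_F\in S(J_i)$.

Now let $s\in S(J_i)$, and put $P=\{q\in Q_i\mid s\wedge w_q\ne0\}$. Since $s=\bigvee\thd s$ and $\thd s\subseteq J_i$, we have $s\le\bigvee_{q\in Q_i}w_q$, and hence $s\le\bigvee_{q\in P}w_q$. It remains to show that $P$ is finite.

Suppose that $q_0,q_1,\dots$ are distinct members of $P$. By (DV7) and (DV6), for each $n$ there is a sequence
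\[
0\ne x_n\prec y_{n,0}\prec y_{n,1}\prec y_{n,2}\prec\cdots
\]
in $\thd(s\wedge w_{q_n})$. Terms of different sequences are disjoint. Put
\[
x=\bigvee_n x_n,\qquad y=\bigvee_n y_{n,0},\qquad e_k=\bigvee_{n\le k}y_{n,k}.
\]
Then $x\le y\le s$ and $e_k\prec e_{k+1}$. By Lemma~\ref{lem: countable}, $I=\bigcup_k{\downarrow}e_k$ is a normal round ideal. Since $x\wedge e_k=x_0\vee\dots\vee x_k\prec y$, we have $x\prec_I y$.

We claim that $\oa(y)\le h(I)$. Let $j\in J_i$. Then $j\le w_F$ for a finite $F$, and there is $k$ with $q_n\notin F$ for all $n>k$. So $y\wedge j\le e_k$, and by Lemma~\ref{lem: basic},
\[
\oa(y)\wedge\alpha(j)\le\oa(y\wedge j)\le\oa(e_k)\le\alpha(e_{k+1})\le h(I).
\]
Since $\oa(y)\le\oa(s)\le h(J_i)$, the claim follows by joining over $j$.

Axiom (S1) now gives $x\prec y\le s$. Thus $x\in\thd s\subseteq J_i$, and so $x\le w_F$ for a finite $F$. But if $q_n\notin F$, then $x_n$ is a nonzero element below $x$ that is disjoint from $w_F$. This is a contradiction, so $P$ is finite.
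\end{proof}

\section{Maximality and Stone-\v{C}ech compactifications}

We first translate Theorem~\ref{thm: Ban} into the language of extensions.

\begin{lemma}\label{lem: beta}
Let $\alpha:\dv A\to\dv B$ be a pointfree de Vries extension. Then $h_\alpha$ is a Stone-\v{C}ech compactification iff $\cb$ equals $\prec$.
\end{lemma}

\begin{proof}
Let $h=h_\alpha$, and let $r$ be its right adjoint. For a relation $R$ on $A$ and $u,v\in L_\alpha$, write $u\mathrel{R^\alpha}v$ if there are $a\mathrel{R}b$ with $u\le\alpha(a)$ and $\alpha(b)\le v$. When $R$ is $\prec$ or $\cb$, we have $a\mathrel{R}b$ iff $\alpha(a)\mathrel{R^\alpha}\alpha(b)$, since $\alpha$ is an order embedding. By Theorem~\ref{thm: Ban}, it is therefore enough to show that $\prec^\alpha$ is $\Subset_h$ and that $\cb^\alpha$ is the completely below relation.

If $u\Subset_h v$, then $a=\bigvee r(u)$ lies in $r(v)$ by \eqref{eq: star}. Choose $b\in r(v)$ with $a\prec b$. Then $u=hr(u)\le\alpha(a)$ and $\alpha(b)\le hr(v)=v$. Conversely, let $a\prec b$, $u\le\alpha(a)$, and $\alpha(b)\le v$. Each $e\in r(u)$ satisfies $\alpha(e)\le\alpha(a)$, so $\bigvee r(u)\le a\in\thd b\subseteq r(v)$. Thus $u\Subset_h v$.

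Since $h$ is dense and onto, it preserves pseudocomplements. By \eqref{eq: star}, $\alpha(a)^*=\alpha(\neg a)$, and every pseudocomplement in $L_\alpha$ lies in $\alpha[A]$. In particular, $a\lhd b$ iff $\alpha(a)\sqsubset\alpha(b)$, so $u\cb^\alpha v$ implies that $u$ is completely below $v$. Conversely, let $(v_t)_{t\in\Q}$ witness that $u$ is completely below $v$, and write $v_t^{**}=\alpha(a_t)$. For $t<t'$, we have $\alpha(a_t)\sqsubset v_{t'}\le\alpha(a_{t'})$. Therefore, $a_0\cb a_1$, $u\le\alpha(a_0)$, and $\alpha(a_1)\le v_2\le v$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm: main}
For a pointfree de Vries extension $\alpha:\dv A\to\dv B$, the following are equivalent.
\begin{enumerate}
\item $\alpha$ satisfies \emph{(S1)} and \emph{(S2)}.
\item The relations $\cb$ and $\prec$ coincide.
\item $h_\alpha$ is a Stone-\v{C}ech compactification of $L_\alpha$.
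\end{enumerate}
If $\alpha$ is atomic, then these conditions hold iff $\alpha$ is a maximal de Vries extension.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). We know that $a\prec b$ implies $a\cb b$. Suppose $a\cb b$. Form the bands of Notation~\ref{not: bands} and the round ideals $J_0,J_1$ of Lemma~\ref{lem: finite}. By (S1) and that lemma, $S(J_i)$ is adapted to $Q_i$. By Lemma~\ref{lem: interpolation}, the relation $\lhd_{S(J_0),S(J_1)}$ is interpolating and holds between $a$ and $b$. So $a\prec b$ by (S2).

(2)$\Rightarrow$(1). This is Lemma~\ref{lem: sound}(3).

(2)$\Leftrightarrow$(3). This is Lemma~\ref{lem: beta}.

If $\alpha$ is atomic, we may assume that it comes from a compactification $X\subseteq Y$, so that $h_\alpha$ is $\Op(Y)\to\Op(X)$. Every compact regular frame is isomorphic to $\Op(Z)$ with $Z$ compact Hausdorff, and the frame homomorphisms from $\Op(Z)$ to $\Op(X)$ or $\Op(Y)$ correspond to the continuous maps from $X$ or $Y$ to $Z$ (see \cite[Chs.~II, III]{Joh82}). So (3) says that $Y$ has the universal property of $\beta X$. By Theorem~\ref{thm: BMO}, this is equivalent to maximality.
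\end{proof}

\begin{theorem}\label{thm: creg}
\begin{enumerate}
\item[]
\item The category of completely regular locales is dually equivalent to the full subcategory of $\pdeve$ defined by \emph{(S1)} and \emph{(S2)}.
\item $\creg$ is dually equivalent to the full subcategory of $\deve$ defined by \emph{(S1)} and \emph{(S2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems~\ref{thm: equivalence} and~\ref{thm: main}, the subcategory in (1) is equivalent to the full subcategory of $\FC$ formed by the Stone-\v{C}ech compactifications. The codomain functor from the latter to $\crfrm$ is onto on objects, and it is full and faithful by the universal property. This proves (1). Statement (2) follows from Theorems~\ref{thm: BMO} and~\ref{thm: main}.
\end{proof}

Round ideals are just the elements of the compactifying frame, so Theorem~\ref{thm: main} can be stated without de Vries algebras.

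\begin{corollary}\label{cor: first order}
There is a first-order sentence $\varphi$, in the language of bounded lattices with one unary predicate, such that a compactification of frames $h:K\to L$ is a Stone-\v{C}ech compactification iff $(K,h^{-1}(1))\models\varphi$. In particular, a compactification $Y$ of a space $X$ is equivalent to $\beta X$ iff
\[
\bigl(\Op(Y),\{U\in\Op(Y)\mid X\subseteq U\}\bigr)\models\varphi.
\]
\end{corollary}

\begin{proof}
By Theorem~\ref{thm: equivalence}, we may assume that $h=h_\alpha$ and $K=\RI(\dv A)$. Pseudocomplements and $\sqsubset$ are definable in the lattice $K$. By \eqref{eq: star} and (DV7), $a\mapsto\thd a$ is an order isomorphism from $A$ onto $\{x\in K\mid x=x^{**}\}$, so the Boolean operations of $A$ are definable too. The remaining ingredients of the axioms translate as follows:
\begin{align*}
a\prec b&\iff\thd a\sqsubset\thd b,\\
e\in I&\iff\thd e\sqsubset I,\\
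\oa(b)\le h(I)&\iff h\bigl((\thd b)^*\vee I\bigr)=1,\\
\partial c\le\alpha(s)&\iff h\bigl(\thd c\vee(\thd c)^*\vee\thd s\bigr)=1.
\end{align*}
Let $\varphi$ be the translation of the conjunction of (S1) and (S2), and apply Theorem~\ref{thm: main}.
\end{proof}

For pseudocompact spaces one axiom suffices, and it does not mention round ideals.

\begin{theorem}\label{thm: pseudocompact}
Let $\alpha:\dv A\to\dv B$ be the de Vries extension of a compactification of a pseudocompact space $X$. For $v\in B$, put $T(v)=\{s\in A\mid\oa(s)\le v\}$. Then $\alpha$ is maximal iff it satisfies the following axiom.
\begin{enumerate}
\item[(S3)] If $v_0,v_1\in B$ are disjoint and $\lhd_{T(v_0),T(v_1)}$ is interpolating, then $a\lhd_{T(v_0),T(v_1)}b$ implies $a\prec b$.
\end{enumerate}
\end{theorem}

\begin{proof}
A maximal extension satisfies (S3) by Lemma~\ref{lem: sound}(2) and Theorem~\ref{thm: main}. Conversely, assume (S3) and let $a\cb b$. Form the bands, and put $v_i=\bigcup_{q\in Q_i}\alpha(w_q)$. Then $v_0$ and $v_1$ are disjoint, and $s_F\in T(v_i)$ for finite $F\subseteq Q_i$ by \eqref{eq: nested}.

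Let $s\in T(v_i)$. The open sets $\alpha(\neg s)$ and $\alpha(w_q)$ $(q\in Q_i)$ cover $X$, and each of them meets at most one member of the family $(\alpha(s\wedge w_q))_{q\in Q_i}$. So this family of open sets is locally finite. By pseudocompactness \cite[Thm.~3.10.22]{Eng89}, the set $F$ of indices of its nonempty members is finite. Then $\alpha(s)\subseteq\alpha(w_F)$, so $s\le w_F$. Thus $T(v_i)$ is adapted to $Q_i$. Lemma~\ref{lem: interpolation} and (S3) give $a\prec b$, and $\alpha$ is maximal by Theorem~\ref{thm: main}.
\end{proof}

\section{Independence of the axioms}

We finish by showing that neither of (S1) and (S2) implies the other, even for atomic extensions. In both examples $Y$ is not $\beta X$, so by Theorem~\ref{thm: main} it is enough to verify one of the axioms.

\begin{example}
Axiom (S1) does not imply (S2). Let $T$ and $T'$ be copies of the Tychonoff plank $((\omega_1+1)\times(\omega+1))\setminus\{(\omega_1,\omega)\}$, and let $Z$ be obtained by gluing them along the edge $\{\omega_1\}\times\omega$. A bounded continuous function on the plank has a limit at infinity \cite[8.20]{GJ60}. The same is true on $Z$, because the common edge is closed and not compact. So of two completely separated closed subsets of $Z$, one is compact. Let $X$ be the sum of two copies of $Z$, and let $Y=X\cup\{\infty\}$ be its one-point compactification. Clearly $Y$ is not $\beta X$.

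Suppose that $I,a,b$ satisfy the hypotheses of (S1) but $a\not\prec b$, and put $U=\bigcup I$. By Lemma~\ref{lem: sound}(1), $\cl_Y(a)\cap X$ and $X\setminus b$ are completely separated in $X$. So $\cl_Y(a)\setminus b=\{\infty\}$, and $\infty\notin U$ by Remark~\ref{rem: meaning}. In one copy of $Z$ the set $\cl_Y(a)\cap Z$ is not compact, and hence $Z\setminus b$ is compact. Since $b\cap X\subseteq U$, there are $\gamma<\omega_1$ and $k<\omega$ such that $U$ contains the set $Z'$ of all points $(\xi,n)$ of either plank with $\xi>\gamma$ and $n>k$. This set is clopen in $X$ and homeomorphic to $Z$. Let
\begin{align*}
E&=\{(\xi,n)\in T\cap Z'\mid \xi<\omega_1,\ n<\omega,\ n\text{ even}\},\\
E'&=\{(\xi,n)\in T'\cap Z'\mid \xi<\omega_1,\ n<\omega,\ n\text{ odd}\}.
\end{align*}
These open sets have disjoint, noncompact closures in $X$. By Remark~\ref{rem: meaning}, $\Int_Y(\cl_Y(E))\prec_I Y\setminus\cl_Y(E')$. Since $\prec_I$ is interpolating, Urysohn's construction shows that the two closures are completely separated in $U$, and hence in $Z'$. This is impossible, so (S1) holds.
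\end{example}

\begin{example}
Axiom (S2) does not imply (S1). Let $X=(0,1)^{\mathbb N}$ and $Y=[0,1]^{\mathbb N}$, with a compatible metric. The function $x\mapsto\sin(1/x_1)$ does not extend to $Y$, so $Y$ is not $\beta X$. Let $J_0,J_1$ be as in (S2), put $S_i=S(J_i)$, and suppose that $\lhd_{S_0,S_1}$ is interpolating. We show that $a\lhd_{S_0,S_1}b$ forces $a=0$ or $b=1$, which proves (S2).

Assume otherwise, and let $i(n)\in\{0,1\}$ be the parity of $n$. Interpolation gives $a\le c_0\le c_1\le\dots\le b$, where $c_n$ is an $S_{i(n)}$-cut. Choose nonempty basic open sets $U\subseteq a$ and $V\subseteq\neg b$ that are products of intervals. Let $C_n$ be the component of $c_n\cap X$ containing $U\cap X$, let $Z_n$ be the component of $X\setminus\cl_X(C_n)$ containing $V\cap X$, and let $P_n$ be the boundary of $Z_n$ in $X$. The $Z_n$ decrease. By local connectedness they are open, and $P_n\subseteq\partial c_n\subseteq\bigcup J_{i(n)}$. The closed sets $\cl_X(Z_n)$ and $X\setminus Z_n$ are connected, and $X$, being contractible, is unicoherent (see \cite[\S\S46, 49, 57]{Kur68}). So $P_n$ is connected.

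Consider a line segment in $Y$ from a point of $U$ to a point of $V$, and let $z_n$ be its first point in $\cl_Y(Z_n)$. This is not the initial point. Hence each convex open neighborhood of $z_n$ meets both $Z_n$ and $X\setminus Z_n$, and so, having connected trace on $X$, it meets $P_n$. Thus $z_n\in\cl_Y(P_n)$. The $z_n$ move monotonically along the segment, so the segment contains a point whose distance from $P_n$ tends to $0$. The segment can be chosen inside $X$. It can also be chosen inside $Y\setminus X$, by setting to $0$ a coordinate on which $U$ and $V$ impose no restriction. We obtain $x\in X$ and $y\in Y\setminus X$ whose distances from $P_n$ both tend to $0$.

Choose $p_n\in P_n$ with $p_n\to y$, and regular open sets with $p_n\in v_n\prec v_n'\in J_{i(n)}$ such that the diameters of the $v_n'$ tend to $0$. For $i=0,1$, let $d_i$ and $d_i'$ be the joins of the $v_n$ and of the $v_n'$ over all $n$ of parity $i$. Then $d_0'\wedge d_1'=0$ and $y$ lies in the closure of both, so $y$ lies in neither. Moreover, $\cl_Y(d_i')\setminus\{y\}\subseteq\bigcup J_i$ and $\cl_Y(d_i)\setminus\{y\}\subseteq d_i'$. By Remark~\ref{rem: meaning}, $d_i'\in S_i$, and $d_i$ is an $S_i$-cut. Therefore, $d_0\lhd_{S_0,S_1}\neg d_1$.

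Interpolating once more, we find an $S_1$-cut $t$ and an $S_0$-cut $t'$ with $d_0\le t\le t'\le\neg d_1$. By Lemma~\ref{lem: sound}(2), $t\lhd t'$. For even $n$, the connected set $P_n$ meets $t$ and misses $\partial t$, so $P_n\subseteq t$. Likewise $P_n\subseteq\neg t'$ for odd $n$. Thus $x$ lies in the closures of both $t$ and $\neg t'$, contradicting $t\lhd t'$.
\end{example}

Like the axiom for normal spaces in \cite{BMO18b}, the axioms (S1) and (S2) quantify over round ideals. Theorem~\ref{thm: pseudocompact} removes these quantifiers for pseudocompact spaces. We do not know whether they can be removed in general, that is, whether maximality can be expressed by a first-order sentence about the elements of $A$ and $B$ alone.

\end{document}
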